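\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title[Three colors suffice to avoid $B+B$]{Three colors suffice to avoid infinite sumsets $B+B$ in countable abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Owings's problem for every countable abelian group $G$ and every finite number of colors larger than two. If $2G$ has finitely many elements of order $2$, then $G$ has a three-coloring with no monochromatic sumset $B+B$ for any infinite $B\subset G$. Otherwise every finite coloring of $G$ contains such a sumset. Combined with the recent solution of Owings's original problem, this shows that the least number of colors needed to avoid $B+B$ is exactly three for $\Q$, and for every nonzero rational vector space of countable dimension. We also settle the two-color problem for all countable torsion groups that do not contain the Pr\"ufer $2$-group.
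\end{abstract}

\maketitle

\section{Introduction}

In 1974 Owings \cite{Owings} asked whether every two-coloring of $\N$ contains a monochromatic sumset $B+B=\{b_1+b_2\colon b_1,b_2\in B\}$ with $B$ infinite. Huang, Lian, Shao, Xiao, Xu and Zhang recently answered this question.

\begin{theorem}\label{thm:owings}\cite[Theorem 1.1]{HLSXXZ}
For every two-coloring of $\N$ there is an infinite set $B\subset\N$ such that $B+B$ is monochromatic.
\end{theorem}

With three colors the statement is false, as Hindman showed in \cite{Hindman79}. Kousek and Radi\'c \cite{KR} gave a counterexample in which all three colors are syndetic, and they found the sharp density thresholds that force $B+B$ in a subset of $\N$. Their density results have since been extended to abelian groups \cite{CKMR,Kousek}.

Much less is known about the coloring problem outside $\N$. Following \cite{KLRSSV}, for an abelian group $G$ let $h(G)$ be the least number of colors in a coloring of $G$ with no monochromatic $B+B$ for infinite $B\subset G$. We write $h(G)=\infty$ if no finite coloring has this property. Hindman, Leader and Strauss \cite[Theorem 2.8]{HLS} proved that $h(G)\le 144\cdot 2^n$ for a rational vector space of dimension $\aleph_n$, whereas Leader and Russell \cite{LR} proved that $h(G)=\infty$ in dimension $\beth_\omega$. Komj\'ath et al.\ asked whether $h(\Q)=2$ \cite[Problem 3.2]{KLRSSV}. Theorem \ref{thm:owings} shows that $h(\Q)\geq3$, but it does not give the value. For general abelian groups, the variants with finite $B$ or with infinitely many colors are studied in \cite{FSV,LW}.

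In this paper we treat infinite $B$ and finitely many colors in an arbitrary countable abelian group. Write $G[2]=\{y\in G\colon 2y=0\}$ and $2G=\{2y\colon y\in G\}$. Our main result says that a fourth color never helps.

\begin{theorem}\label{thm:main}
Let $G$ be a countable abelian group.
\begin{enumerate}
\item If $G[2]\cap 2G$ is finite, there is a three-coloring of $G$ with no monochromatic $B+B$ for any infinite $B\subset G$.
\item If $G[2]\cap 2G$ is infinite, every finite coloring of $G$ has a monochromatic $B+B$ for some infinite $B\subset G$.
\end{enumerate}
\end{theorem}

Thus $h(G)\in\{2,3,\infty\}$ for every countably infinite abelian group, and $h(G)=\infty$ exactly when $G$ contains $\bigoplus_\N\Z/4\Z$. Part (2) follows quickly from Hindman's theorem, and the substance is in part (1). Applying Theorem \ref{thm:owings} to a copy of $\N$ in $G$ gives the exact value in the most studied cases.

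\begin{corollary}\label{cor:Q}
If $G$ is a countable abelian group with an element of infinite order and $G[2]\cap 2G$ is finite, then $h(G)=3$. In particular $h(\Q)=h\big(\bigoplus_\N\Q\big)=3$.
\end{corollary}

When a shift is allowed, the criterion is simpler.

\begin{corollary}\label{cor:shift}
A countable abelian group $G$ has a finite coloring with no monochromatic $B+B+t$, for $B\subset G$ infinite and $t\in G$, if and only if $G[2]$ is finite. In that case three colors suffice.
\end{corollary}

For torsion groups the choice between two and three colors is arithmetic. Let $\cP=\{7,23,31,\dots\}$ be the set of odd primes modulo which $2$ has odd multiplicative order. Let $G_\cP$ be the subgroup of elements whose order is a product of primes from $\cP$, and let $\Z(2^\infty)$ be the Pr\"ufer $2$-group.

\begin{theorem}\label{thm:two}
Let $G$ be a countably infinite abelian torsion group with $G[2]\cap 2G$ finite.
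\begin{enumerate}
\item If $G_\cP$ is infinite, then $h(G)=3$.
\item If $G_\cP$ is finite and $G$ does not contain $\Z(2^\infty)$, or if $G$ has only finitely many elements of odd order, then $h(G)=2$.
\end{enumerate}
\end{theorem}

For instance, $h(\Q/\Z)=h(\bigoplus_\N\Z/7\Z)=3$, while $h(\bigoplus_\N\Z/3\Z)=2$. These results determine $h(G)$ for all countable abelian groups outside one family of torsion groups. For that family we prove only that $h(G)\in\{2,3\}$; see Question \ref{q:prufer}.

To prove Theorem \ref{thm:main} we construct a circle-valued function $f$ for which $f(2y)-f(x+y)$ stays far from $0$ along every infinite set. On sets that are unbounded in the usual sense, a multiple of $\log\|y\|$ does this, as in \cite[Example 3.6]{KMRR} and \cite[Section 5]{KR}. On sets with unbounded denominators one can use a function of the denominators. The division into such cases goes back to \cite{HLS}. Taking the product of the resulting colorings multiplies the number of colors, so we must instead join the functions into one. Interpolating between them requires real lifts, and our lifts jump when $\|y\|$ crosses a power of $2$.

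The new idea is to keep these jumps and hide them. A jump at $2^k$ is detected only when $\|y\|$ lies just below $2^k$. Since $x$ comes from the same infinite set, $\|x+y\|$ then lies just below $2^k+2^{k'}$, and we correct $f$ there. The correction creates jumps at integers with more binary digits. We correct those in turn with a slightly smaller amplitude, so that the process dies out.

In Section \ref{sec:statement} we reduce Theorem \ref{thm:main}(1) to the existence of $f$, which is proved in Section \ref{sec:proof}. Section \ref{sec:sharp} contains the positive results and the proof of Theorem \ref{thm:two}. In Section \ref{sec:uncountable} we improve the bound of \cite{HLS} in dimension $\aleph_n$ to $3\cdot 2^n$.

\section{Ultrafilter terminology and a circle-valued statement}\label{sec:statement}

Let $p$ be an ultrafilter on a set. A property holds for \emph{almost every} $y$ if the set where it holds belongs to $p$. It holds for \emph{almost all} $(x,y)$ if, for almost every $x$, it holds for almost every $y$. The order matters: $x$ is fixed first.

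A real function of $y$ has a limit in $[-\infty,\infty]$ along $p$, and we call it \emph{bounded} if this limit is finite. A function with values in $\N\cup\{0\}$ is either almost everywhere constant or tends to infinity. We often use the following observation: a function with finitely many values takes the same value at $x$ and at $y$ for almost all $(x,y)$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $y\to p$, with $x$ fixed.

Call a coloring $c$ of an abelian group $G$ \emph{separating} if, for every nonprincipal ultrafilter on $G$, we have $c(x+y)\neq c(2y)$ for almost all $(x,y)$. Every infinite set belongs to a nonprincipal ultrafilter, so a separating coloring has no monochromatic $B+B$ with $B$ infinite. Its restriction to a subgroup is again separating.

Let $\T=\R/\Z$. We say that an element of $\T$ lies in a real interval if one of its representatives does. Let $V=\bigoplus_{j\geq1}\Q$, with the norm $\|y\|=\max_j|y_j|$.

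\begin{theorem}\label{thm:circle}
Let $G=V\oplus P\oplus D$, where $P=\Z(2^\infty)^d$ with $d$ finite and $D$ is a countable abelian group whose elements have odd order. There is a function $f\colon G\to\T$ such that, for every nonprincipal ultrafilter on $G$,
\[
f(2y)-f(x+y)\in[1/3,\,2/3]\qquad\text{for almost all }(x,y).
\]
\end{theorem}

The next lemma disposes of the remaining elements of order $2$.

\begin{lemma}\label{lem:boolean}
Let $G$ be a countable abelian group with $G[2]\cap2G$ finite. There is a subgroup $E\subset G[2]$ such that $G'=G/E$ has $G'[2]$ finite. Moreover, if $G'$ has a separating coloring with $q\ge2$ colors, then so does $G$.
\end{lemma}

\begin{proof}
Let $E$ be a complement of $G[2]\cap2G$ in the $\mathbb F_2$-vector space $G[2]$. Then $E\cap2G=\{0\}$, so $G'[2]=G[2]/E$ is finite and $G$ embeds in $(G/2G)\oplus G'$. Write the image of $y$ as $(u(y),y')$, regarding $u(y)$ as an element of $\bigoplus_\N\mathbb F_2$.

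Fix an injection $N\colon G'\to\N$ and a separating coloring $c'\colon G'\to\Z/q\Z$. Set $c(y)=c'(y')+1$ if $u(y)$ is nonzero and its first $N(y')$ coordinates vanish. Set $c(y)=c'(y')$ otherwise. Since $u(2y)=0$, we always have $c(2y)=c'(2y')$.

Fix a nonprincipal ultrafilter on $G$. Suppose first that $y'$ is almost everywhere constant. For almost all $(x,y)$, the vectors $u(x)$ and $u(y)$ are distinct and agree in their first $N(2y')$ coordinates. Hence $c(x+y)=c(2y)+1$.

Otherwise the image of the ultrafilter in $G'$ is nonprincipal, and it suffices to show that $c(x+y)=c'(x'+y')$ for almost all $(x,y)$. This is clear if $u$ is almost everywhere constant, because then $u(x+y)=0$. If it is not, then for almost every $x$ the vector $u(x)$ differs from the coordinatewise limit of $u(y)$. So $u(x+y)$ has a nonzero coordinate whose index depends only on $x$, while $N(x'+y')\to\infty$.
\end{proof}

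\begin{proof}[Proof that Theorem \ref{thm:circle} implies Theorem \ref{thm:main}(1)]
Color $y\in V\oplus P\oplus D$ according to which of $[0,1/3)$, $[1/3,2/3)$, $[2/3,1)$ contains $f(y)$. This coloring is separating. A countable abelian group $G'$ embeds in its divisible hull, which is a countable direct sum of copies of $\Q$ and of Pr\"ufer groups, with $\dim_{\mathbb F_2}G'[2]$ summands equal to $\Z(2^\infty)$; see \cite{Fuchs}. So if $G'[2]$ is finite, then $G'$ embeds in a group $V\oplus P\oplus D$ and has a separating three-coloring. Now apply Lemma \ref{lem:boolean}.
\end{proof}

Every $t\in V\oplus P\oplus D$ has the form $2t_0$, and $B+B+t=(B+t_0)+(B+t_0)$. The same coloring therefore proves the part of Corollary \ref{cor:shift} in which $G[2]$ is finite.

\section{Proof of the circle-valued statement}\label{sec:proof}

Throughout this section $G=V\oplus P\oplus D$. For $y\in G$, the symbols $y_j$ and $\|y\|$ refer to the component of $y$ in $V$.

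\subsection{A function of the denominators}

Let $D_1\subset D_2\subset\cdots$ be finite subgroups with union $D$, and let $m_n$ be the odd part of $n!$. Put
\[
H_0=P,\qquad H_n=\big(m_n^{-1}\Z[1/2]\big)^n\oplus P\oplus D_n\quad(n\geq1),
\]
where the first summand occupies the first $n$ coordinates of $V$. These subgroups increase to $G$. They satisfy $2H_n=H_n$, and $G/H_n$ has no element of order $2$.

Let $\nu(y)$ be the least $n$ with $y\in H_n$. Let $w(y)$ be the least $t\geq0$ such that $2^ty$ has zero component in $P$ and all its rational coordinates have odd denominators. Then
\[
\nu(2y)=\nu(y),\qquad w(2y)=\max\{w(y)-1,0\}.
\]
We have $\nu(x+y)\le\max\{\nu(x),\nu(y)\}$, with equality if $\nu(x)\neq\nu(y)$, and the same holds for $w$. For each $n$, only finitely many $y$ have all of $\nu(y)$, $w(y)$ and $\|y\|$ at most $n$.

\begin{lemma}\label{lem:g}
There is a function $g\colon G\to\T$ with the following properties.
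\begin{enumerate}
\item For $y\neq0$, the difference $g(2y)-g(y)$ has a representative $\delta(y)\in[1/3,1/2]$.
\item If $w(y)\geq2\nu(y)+6$, then $g(y)=w(y)/2$.
\item If $\nu(x)<\nu(y)$ and $w(x)\le2\nu(y)$, then $g(x+y)=g(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Doubling permutes the nonzero elements of $H_n/H_{n-1}$ without fixed points. Assign values in $\T$ to these elements so that each doubling adds $1/2$ on an infinite orbit and adds $\lfloor m/2\rfloor/m\in[1/3,1/2]$ on an orbit of length $m\geq2$. For $\nu(y)=n\geq1$ let $\gamma(y)$ be the value assigned to $y+H_{n-1}$, and let $\gamma=0$ on $H_0$.

Put $\tau=\tau(y)=\max\{w(y)-2\nu(y),0\}$, let $\eta(y)\in[0,1)$ represent $-\gamma(2^\tau y)$, and define
\[
g(y)=\tau/2-\max\{1-\tau/6,\,0\}\,\eta(y).
\]
If $\tau=0$ and $y\neq0$, then $\nu(y)\geq1$ and $g$ agrees with $\gamma$ at $y$ and $2y$. If $\tau\geq1$, then $\tau(2y)=\tau-1$ and $\eta(2y)=\eta(y)$, so $g(2y)-g(y)$ equals $1/2$ or $1/2-\eta(y)/6$ in $\T$. This proves (1), and (2) is immediate. Under the hypotheses of (3), the elements $y$ and $x+y$ have the same $\nu$ and the same $\tau$, and they are congruent modulo $H_{\nu(y)-1}$. Hence they have the same value of $g$.
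\end{proof}

\subsection{A function that hides jumps}

Fix
\[
\eps=1/200,\qquad R=2^{200},\qquad K=2R+2.
\]
Let $k_i=2i^2$ for $i\geq0$ and $\Gamma=\{k_0,k_1,\dots\}$. For $i\geq1$ let $\mu_i=(k_{i-1}+k_i)/2$. For an integer $e$, let $\alpha(e)$ be its distance to $\Gamma$ and $\beta(e)$ its distance to $\{\mu_1,\mu_2,\dots\}$. Both functions are integer-valued and $1$-Lipschitz. If $e\to\infty$ while $\beta(e)$ stays bounded, then $\alpha(e)\to\infty$.

For $\|y\|>1$ define $\ell(y)$, $k(y)$ and $i(y)$ by
\[
\ell(y)=\log_2\|y\|,\qquad k(y)=\lceil\ell(y)\rceil,\qquad k_{i(y)-1}<k(y)\le k_{i(y)}.
\]
We call $y$ \emph{short} if $y_j=0$ for all $j>i(y)$.

\begin{proposition}\label{prop:psi}
There is a function $\Psi\colon V\to[0,1]$ with the following properties.
\begin{enumerate}
\item $|\Psi(2y)-\Psi(y)|\le2\eps$ for all $y$, and $\Psi(y)=0$ whenever $k(y)-1\in\Gamma$.
\item For every ultrafilter on $V$ along which $\|y\|\to\infty$, one of the following holds for almost all $(x,y)$.
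\begin{enumerate}
\item[(A)] $k(x+y)=k(y)$ and $|\Psi(x+y)-\Psi(y)|\le5\eps$.
\item[(B)] $k(x+y)=k(y)+1$ and $\Psi(y)=0$. If almost every $y$ is short, then also $\Psi(x+y)=1-\eps$ when $\beta(k(y))$ is bounded, and $\Psi(x+y)=0$ when it is not.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
Write a positive integer as $s=2^{e_1}+\dots+2^{e_r}$ with $e_1>\dots>e_r\geq0$. We call the $e_l$ the \emph{exponents} of $s$, and put $r(s)=r$ and $e(s)=e_r$. We will use this elementary fact about positive integers $s,s'$:
\begin{equation}\label{eq:ones}
0<s-s'\le2^{e(s)-n}\quad\Longrightarrow\quad r(s')\geq n.
\end{equation}
For $j\geq1$ let $\sigma_j(s)$ be the sum of those $2^{e_l}$ with $e_l\geq k_{j-1}$, and let $\sigma_j(0)=0$. Each $\sigma_j$ is additive on integers with disjoint sets of exponents. Define the box
\[
Q(s)=\{y\in V\colon |y_j|\le\sigma_j(s)\text{ for all }j\}.
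\]

Set $a(s)=0$ if $r=1$. If $r\geq2$, let $a(s)$ be the least of the three numbers
\begin{equation}\label{eq:amp}
1-\eps\log_2r,\qquad \eps\min_l\alpha(e_l),\qquad 1-\eps\big(\beta(e_{r-1})-\beta(e_r)\big),
\end{equation}
after each has been truncated to $[0,1]$. Put $\Psi_s(y)=0$ for $y\notin Q(s)$, and
\[
\Psi_s(y)=\min\left\{a(s),\ \eps\log_2^+\frac{2^{e(s)-K}}{s-\|y\|}\right\}\qquad\text{for }y\in Q(s).
\]
Here $\log_2^+=\max\{\log_2,0\}$. We call the second entry the \emph{logarithmic term}, and it is $+\infty$ if $\|y\|=s$. Note that
\begin{equation}\label{eq:support}
\Psi_s(y)>0\quad\Longrightarrow\quad 2\le r(s)<R\ \text{ and }\ 0\le s-\|y\|<2^{e(s)-K}.
\end{equation}
In particular only finitely many $\Psi_s(y)$ are nonzero for a given $y$. We define $\Psi=\max_s\Psi_s$.

\smallskip
\emph{Proof of (1).} We have $|a(2s)-a(s)|\le2\eps$, and $a(s)=0$ for odd $s$ because $0\in\Gamma$. If no exponent $e$ of $s$ has $e+1\in\Gamma$, then $\sigma_j(2s)=2\sigma_j(s)$ for all $j$. In that case $Q(2s)=2Q(s)$, and the logarithmic terms of $\Psi_{2s}(2y)$ and $\Psi_s(y)$ coincide. If some exponent has $e+1\in\Gamma$, then $a(2s)=0$ and $a(s)\le\eps$. In both cases $|\Psi_{2s}(2y)-\Psi_s(y)|\le2\eps$, which gives the first claim. If $\Psi_s(y)>0$, then \eqref{eq:support} gives $e_1=k(y)-1$, and $a(s)>0$ gives $e_1\notin\Gamma$. This is the second claim.

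\smallskip
\emph{Proof of (2).} Let $M=\{s\geq 1\colon r(s)\le R\}$. There are three cases.

\smallskip
\emph{Case 1: $\|y\|-|y_j|\to\infty$ for every $j$.} Fix $x$. For almost every $y$, all $j$ with $x_j\neq0$ satisfy $|x_j|+|y_j|\le\|y\|-2^{k_{j-1}}$. Thus $\|x+y\|=\|y\|$. Since $\sigma_j(s)>s-2^{k_{j-1}}$, each $Q(s)$ contains both or neither of $y$ and $x+y$. So $\Psi(x+y)=\Psi(y)$ and (A) holds.

\smallskip
\emph{Case 2: the distance from $\|y\|$ to $M$ tends to infinity.} Fix $x$. As $M$ contains the powers of $2$, we have $k(x+y)=k(y)$ for almost every $y$. Consider any $s$ for which $\Psi_s(y)$ or $\Psi_s(x+y)$ is positive. By \eqref{eq:support}, $s\in M$ and $s\geq\|y\|-\|x\|$. Hence $s-\|y\|\to\infty$, and then $e(s)\to\infty$, uniformly in such $s$. For each $j$ with $x_j\neq0$ we therefore have $\sigma_j(s)=s\geq|x_j|+|y_j|$. So both $y$ and $x+y$ lie in $Q(s)$, and their logarithmic terms differ by $o(1)$. Again (A) holds.

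\smallskip
\emph{Case 3: neither of the above.} Take an element of $M$ nearest to $\|y\|$, and delete those of its exponents that are almost everywhere constant. This gives $b=b(y)\in M$ such that $r=r(b)$ is almost everywhere constant, $e(b)\to\infty$, and $\|y\|-b$ is bounded. Since we are not in Case 1, $|y_{j_0}|-b$ is also bounded for some fixed $j_0$.

Write $b'=b(x)$. For almost all $(x,y)$, every exponent of $b'$ is smaller than every exponent of $b$, and $x_jy_j\geq0$ for any given $j$. The triangle inequality bounds $\|x+y\|$ from above and the coordinate $j_0$ bounds it from below. So there is a constant $C\geq1$ such that, for almost all $(x,y)$,
\[
\big|\|z\|-v\big|\le C\qquad\text{for }(z,v)=(y,b),\ (2y,2b),\ (x+y,b+b').
\]
In each of these pairs $r(v)\le2R$, and $e(v)$ is as large as we please. We claim that
\begin{equation}\label{eq:window}
\Psi(z)=\max_{0\le t\le2C}\Psi_{v+t}(z),
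\end{equation}
where $t$ ranges over integers. Indeed, suppose $\Psi_s(z)>0$. If $s<v$, then $0<v-s\le C$, and \eqref{eq:ones} gives $r(s)\geq R$, contrary to \eqref{eq:support}. If $s>v+2C$, then
\[
0<s-v<2(s-\|z\|)<2^{e(s)-2R-1},
\]
and \eqref{eq:ones} gives $r(v)>2R$. This proves \eqref{eq:window}.

Fix $t$ with $0\le t\le 2C$. We show that, unless $r=1$ and $t=0$,
\begin{equation}\label{eq:compare}
\big|\Psi_{b+b'+t}(x+y)-\Psi_{2b+t}(2y)\big|\le3\eps\qquad\text{for almost all }(x,y).
\end{equation}
If some exponent $e$ of $b$ has $e+1\in\Gamma$, then the two terms are at most $\eps$. So assume that this does not happen. We compare the three ingredients of the two terms in turn.

\emph{The values of $a$.} The first numbers in \eqref{eq:amp} for $b+b'+t$ and for $2b+t$ differ by at most $\eps$, since the number of exponents at most doubles. After truncation, the second and third numbers for $b+t$ are functions of $y$ with finitely many values, so they equal those for $b'+t$. They also equal those for $b+b'+t$. For the second number this is clear, and for the third it holds because $b'+t$ has at least two exponents. Finally, replacing $b+t$ by $2b+t$ changes them by at most $2\eps$. Hence $|a(b+b'+t)-a(2b+t)|\le2\eps$.

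\emph{The boxes.} We have $2y\in Q(2b+t)$ if and only if
\begin{equation}\label{eq:box}
|y_j|\le\sigma_j(b)+\sigma_j(t)/2\qquad\text{for all }j.
\end{equation}
If \eqref{eq:box} holds almost everywhere, then it holds for $x$ with $b'$ in place of $b$, and adding gives $x+y\in Q(b+b'+t)$. Otherwise let $j=j(y)$ be the first index at which it fails. If $j$ is almost everywhere constant, then $x$ fails at the same index and $x_jy_j>0$, so $x+y\notin Q(b+b'+t)$. If $j\to\infty$, then $x_j=\sigma_j(b')=\sigma_j(t)=0$ for almost every $y$, and again $x+y\notin Q(b+b'+t)$. So both points lie in their boxes, or neither does. This paragraph is valid also when $r=1$ and $t=0$.

\emph{The logarithmic terms.} Assume \eqref{eq:box}, and let $(z,s)$ be $(2y,2b+t)$ or $(x+y,b+b'+t)$. If $t=0$, both logarithmic terms exceed $1$ for almost all $(x,y)$. If $t>0$, then $e(s)=e(t)$ in both cases. The logarithmic term, truncated at $1$, is then one and the same continuous function of $\min\{t,s-\|z\|\}$. Coordinates with $\sigma_j(t)=0$ satisfy $s-|z_j|\geq t$, so they do not affect this minimum. For each of the finitely many other $j$, the two values of $s-|z_j|$ are
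\[
t+2(b-|y_j|)\qquad\text{and}\qquad t+(b-|y_j|)+(b'-|x_j|).
\]
These have the same limit in $[0,\infty]$ when first $y$ and then $x$ tends to the ultrafilter. So the truncated logarithmic terms differ by at most $\eps$ for almost all $(x,y)$. This completes the proof of \eqref{eq:compare}.

If $r\geq2$, then the distance from $\|y\|$ to the powers of $2$ tends to infinity, so $k(x+y)=k(y)$. Now (A) follows from \eqref{eq:window}, \eqref{eq:compare} and part (1).

It remains to consider $b=2^e$ and $b'=2^{e'}$, where $k(x+y)=e+1$. Suppose that $\|y\|>b$ almost everywhere, so that $k(y)=e+1$ too. We have $\Psi_{2b}(2y)=0$. Also $\Psi_{b+b'}(x+y)\le\eps$, because either $e+1\in\Gamma$ or \eqref{eq:box} fails for $t=0$. Thus \eqref{eq:compare} holds for $t=0$ as well, and (A) follows.

Suppose finally that $\|y\|\le b$ almost everywhere. Then $k(y)=e$ and $\|x+y\|\le b+b'$. By \eqref{eq:support}, the terms with $t>0$ in \eqref{eq:window} vanish for $y$ and for $x+y$. Hence $\Psi(y)=\Psi_b(y)=0$ and $\Psi(x+y)=\Psi_{b+b'}(x+y)$. If almost every $y$ is short, then $y\in Q(b)$ and $x\in Q(b')$, so $x+y\in Q(b+b')$. The logarithmic term exceeds $1$, and therefore $\Psi(x+y)=a(b+b')$. If $\beta(e)$ is bounded, then $\beta(e)=\beta(e')$ while $\alpha(e)$ and $\alpha(e')$ are large, so $a(b+b')=1-\eps$. Otherwise $\beta(e)-\beta(e')\to\infty$ for fixed $x$, so $a(b+b')=0$. This is (B).
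\end{proof}

\subsection{Proof of the main result}

We now pass from $g$ to $\ell/2$. We regard $\Psi$ as a function on $G$ through the projection to $V$. Put $L_i=2k_{i+1}$, $S_0=\emptyset$, and
\[
S_i=\{y\in G\colon \|y\|>1,\ \nu(y)\le i,\ w(y)+k(y)\le L_i\}\qquad(i\geq1).
\]
These sets increase with $i$. Let $\|y\|>1$ and $i=i(y)$. We say that $y$ has \emph{class I} if $y\in S_{i-1}$, \emph{class II} if $y\in S_i\setminus S_{i-1}$, and \emph{class III} if $y\notin S_i$. Elements with $\|y\|\le1$ also have class III.

Let $\tilde g(z)\in[0,1)$ represent $g(z)$. For $z\neq0$ define the carry
\[
\kappa(z)=\tilde g(z)+\delta(z)-\tilde g(2z)\in\{0,1\}.
\]
For $k_{i-1}<k\le k_i$ put $\lambda(k)=\min\{1,\eps\max\{k-\mu_i,0\}\}$. Then $\lambda(k_{i-1}+1)=0$, and $\lambda(k_i)=1$ for large $i$. Writing $\ell,k,i$ for $\ell(y),k(y),i(y)$ and $z=2^{k_i-k}y$, define $F\colon G\to\T$ by
\[
F(y)=\begin{cases}
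\ell/2&\text{in class I},\\
g(y)-\lambda(k)\big(\tilde g(z)+(k-\ell)\delta(z)\big)-(1-\lambda(k))\kappa(z)\Psi(y)&\text{in class II},\\
g(y)&\text{in class III}.
\end{cases}
\]
By Proposition \ref{prop:psi}(1), whenever $k(y)=k_i+1$ we have
\begin{equation}\label{eq:start}
F(y)=\ell(y)/2\ \text{ if }y\in S_i,\qquad F(y)=g(y)\ \text{ if }y\notin S_i.
\end{equation}

\begin{lemma}\label{lem:double}
If $\|y\|$ is large enough, then $F(2y)-F(y)\in[1/3-4\eps,\,1/2+4\eps]$.
\end{lemma}

\begin{proof}
Doubling preserves $\nu$. It preserves $w+k$ unless $w(y)=0$, in which case $w+k\le k_i+1\le L_{i-1}$ at both $y$ and $2y$. So each of $S_{i-1}$ and $S_i$ contains both or neither of $y$ and $2y$. Using \eqref{eq:start} when $k=k_i$, we see that the difference is $1/2$ if $y$ has class I and $\delta(y)$ if $y$ has class III.

Let $y$ have class II. If $k<k_i$, then $2y$ has class II with the same $z$ and the same $k-\ell$. As $\lambda$ changes by at most $\eps$ and $\Psi$ by at most $2\eps$, the difference is within $4\eps$ of $\delta(y)$. If $k=k_i$, then $z=y$ and $\lambda(k)=1$, so $F(y)=-(k-\ell)\delta(y)$. Since $k_i$ is even, \eqref{eq:start} gives
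\[
F(2y)-F(y)=\tfrac12-(k-\ell)\big(\tfrac12-\delta(y)\big)\in[1/3,1/2].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:translate}
For every ultrafilter on $G$ along which $\|y\|\to\infty$, we have $F(x+y)-F(y)\in[-6\eps,6\eps]$ for almost all $(x,y)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:psi} to the image of the ultrafilter in $V$. We keep the notation $k,i,z$ attached to $y$, and all statements below are for almost all $(x,y)$. Note that $i\to\infty$ and $\ell(x+y)=\ell(y)+o(1)$. This settles the case in which $y$ and $x+y$ both lie in $S_{i-1}$, so we exclude that case from now on.

Either $\nu(x+y)=\nu(y)$ or both are at most $\nu(x)$, and the same holds for $w$. Consequently, for $i'\in\{i-1,i\}$, the set $S_{i'}$ contains both or neither of $y$ and $x+y$, with one exception: alternative (B) holds, $y\in S_{i'}$, $x+y\notin S_{i'}$, and $w(y)=w(x+y)=L_{i'}-k$. In this \emph{exceptional case} $\nu(y),\nu(x+y)\le i$, and $w(z)=L_{i'}-k_i$ is even and at least $k_i\geq2i+6$. So Lemma \ref{lem:g}(2) gives
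\begin{equation}\label{eq:exception}
g(y)=g(x+y)=k/2\qquad\text{and}\qquad\tilde g(z)=0.
\end{equation}

In all cases we have
\begin{equation}\label{eq:same}
g\big(2^t(x+y)\big)=g(2^ty)\qquad\text{for }0\le t\le k_i-k+1.
\end{equation}
If $\nu(y)\to\infty$, this is Lemma \ref{lem:g}(3). If $\nu(y)$ is bounded, then $w(y)\geq L_{i-1}-k$, because $y$ and $x+y$ are not both in $S_{i-1}$. Thus $w(2^ty)\geq k_i-1\to\infty$, and \eqref{eq:same} follows from Lemma \ref{lem:g}(2).

Suppose that (A) holds. Then $y$ and $x+y$ have the same class. By \eqref{eq:same}, their values of $F$ are equal in class III and differ by at most $5\eps+o(1)$ in class II.

Suppose that (B) holds. Then both $\ell(y)$ and $\ell(x+y)$ equal $k+o(1)$, and $\Psi(y)=0$. Up to $o(1)$, the value $F(y)$ in classes I, II and III is therefore, respectively,
\begin{equation}\label{eq:values}
k/2,\qquad g(y)-\lambda(k)\tilde g(z),\qquad g(y).
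\end{equation}
In the exceptional case these three values coincide, by \eqref{eq:exception}.

If $k=k_i$, then \eqref{eq:values} says that $F(y)=o(1)$ when $y\in S_i$ and $F(y)=g(y)$ otherwise. By \eqref{eq:start} the same description applies to $x+y$. The result follows from \eqref{eq:same}, and from \eqref{eq:exception} in the exceptional case.

Let $k<k_i$. It suffices to show that $F(x+y)$ is within $2\eps+o(1)$ of the value in \eqref{eq:values} that corresponds to the class of $x+y$. Class I has been excluded, and for class III this is \eqref{eq:same}. So let $x+y$ have class II. Then $\nu(y)\le i$, so $y$ is short. Put $z'=2^{k_i-k-1}(x+y)$ and $\lambda'=\lambda(k+1)$. By \eqref{eq:same},
\[
\tilde g(z')+\delta(z')=\tilde g(2z')+\kappa(z')=\tilde g(z)+\kappa(z'),
\]
and hence
\[
F(x+y)=g(y)-\lambda'\tilde g(z)-\kappa(z')\big(\lambda'+(1-\lambda')\Psi(x+y)\big)+o(1).
\]
If $\beta(k)$ is bounded, then $\Psi(x+y)=1-\eps$. If it is not, then $\lambda'\in\{0,1\}$ and $\Psi(x+y)=0$. In either case $\lambda'+(1-\lambda')\Psi(x+y)$ is within $\eps$ of an integer. Since $|\lambda'-\lambda(k)|\le\eps$, the proof is complete.
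\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Let $U(y)=\max\{1,\lceil\|y\|\rceil\}$ and
\[
f(y)=F(y)+\tfrac1{12}\log_2U(y).
\]
Fix a nonprincipal ultrafilter on $G$. If $\|y\|\to\infty$, then $U(2y)/U(x+y)=2+o(1)$. By Lemmas \ref{lem:double} and \ref{lem:translate}, $f(2y)-f(x+y)$ is within $10\eps+o(1)$ of $[5/12,7/12]$. As $10\eps<1/12$, it lies in $[1/3,2/3]$.

Now suppose that $\|y\|$ is bounded. Then $\nu(y)\to\infty$ or $w(y)\to\infty$. For almost all $(x,y)$, the elements $2y$ and $x+y$ therefore have class III, and $g(x+y)=g(y)$ by Lemma \ref{lem:g}. Hence
\[
f(2y)-f(x+y)=\delta(y)+\tfrac1{12}\log_2\frac{U(2y)}{U(x+y)}.
\]
The integer $U(2y)$ is almost everywhere constant, so $U(2x)=U(2y)$, and the triangle inequality gives $U(x+y)\le U(2y)$. The first index $j$ with $|y_j|=\|y\|$ is either almost everywhere constant, in which case $x_jy_j\geq0$, or tends to infinity, in which case $x_j=0$. So $\|x+y\|\geq\|y\|$ and $U(x+y)\geq U(2y)/2$. It follows that $f(2y)-f(x+y)\in[1/3,7/12]$.
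\end{proof}

\section{The bound is sharp and the role of torsion}\label{sec:sharp}

\subsection{Groups in which no finite coloring avoids $B+B$}

The relevance of $G[2]\cap2G$ was already observed in \cite[Section 2]{FSV}, for finite sets $B$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and of the rest of Corollary \ref{cor:shift}]
Let $G$ be finitely colored and let $A\subset G[2]$ be an infinite subgroup. Apply the finite unions form of Hindman's theorem \cite{Hindman74} to a basis of $A$. We obtain distinct $a_0,a_1,\ldots\in A$ all of whose nonempty finite sums have the same color. For $B=\{a_n\colon n\geq1\}$, the set
\[
B+B+a_0=\{a_0\}\cup\{a_0+a_m+a_n\colon 1\le m<n\}
\]
is monochromatic. If $A=G[2]\cap2G$, then $a_0=2b$ for some $b\in G$, and this set equals $(B+b)+(B+b)$.
\end{proof}

\subsection{Two colors in torsion groups}

As in \cite{Hindman79,HLSXXZ}, we first find a large structured monochromatic set and then use it to reach a contradiction. Here the first step comes from a sumset theorem.

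A \emph{basic Bohr set} in $G$ is a nonempty set $O=\{y\colon\chi_l(y)\in I_l\text{ for }l=1,\dots,d\}$, where the $\chi_l\colon G\to\T$ are homomorphisms and the $I_l$ are proper open arcs. Finitely many translates of such a set cover $G$. A set is \emph{thick} if it contains a translate of every finite set. It is \emph{piecewise Bohr} if it contains the intersection of a basic Bohr set and a thick set. We use two results of Beiglb\"ock, Bergelson and Fish \cite{BBF}, valid in every countable abelian group:
\begin{itemize}
\item the sum of two sets of positive upper Banach density is piecewise Bohr;
\item a set that contains a translate of every finite subset of a piecewise Bohr set is itself piecewise Bohr.
\end{itemize}

\begin{lemma}\label{lem:bohr}
Let $G$ be a countably infinite abelian group and let $c\colon G\to\Z/2\Z$ have no monochromatic $B+B$ with $B$ infinite. Then one of the color classes is piecewise Bohr.
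\end{lemma}

\begin{proof}
Let $\mathcal L$ be a minimal left ideal in the semigroup of ultrafilters on $G$. Its members are nonprincipal. Call a set \emph{large} if it belongs to some member of $\mathcal L$, and choose $i$ such that $A_0=\{y\colon c(2y)=i\}$ is large.

Suppose that every large $A\subset A_0$ has an element $x$ for which $\{y\in A\colon c(x+y)=i\}$ is large. Then we can recursively choose $x_n\in A_n$ so that
\[
A_{n+1}=\{y\in A_n\setminus\{x_n\}\colon c(x_n+y)=i\}
\]
is large. The set $B=\{x_0,x_1,\dots\}$ is infinite and $B+B$ has color $i$, a contradiction. So there is a large $A\subset A_0$ with no such element.

Pick $q\in\mathcal L$ with $A\in q$, and let $A'=\{t\colon A-t\in q\}$. The set $A$ is piecewise syndetic and $A'$ is syndetic \cite[Theorems 4.39 and 4.40]{HS}, so both have positive upper Banach density. For $t\in A'$, the translate $t+q$ lies in $\mathcal L$ and contains $A$. Hence, for $x\in A$ and $t\in A'$, we have $c(x+t+y)=i+1$ for $q$-almost every $y$. So the class of color $i+1$ contains a translate of every finite subset of $A+A'$, and the two results quoted above apply.
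\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
$(1)$: By Theorem \ref{thm:main} it is enough to rule out two colors, and we may assume $G=G_\cP$. Then doubling is an automorphism of every subgroup of $G$, and every $y$ satisfies $2^my=y$ for some odd $m$. Suppose that $c\colon G\to\Z/2\Z$ has no monochromatic $B+B$ with $B$ infinite. By Lemma \ref{lem:bohr}, $c$ is constant on $O\cap\Theta$ for a basic Bohr set $O$ and a thick set $\Theta$.

We claim that some finite subgroup $H$ has the following property:
\begin{equation}\label{eq:digits}
\begin{gathered}
\text{if $y\notin H$ and $2y\in O$, then there is $x\in H$}\\
\text{with $x+y\in O$ and $c(x+y)\neq c(2y)$.}
\end{gathered}
\end{equation}
If not, choose $y_1,y_2,\dots$ so that $y_n$ violates \eqref{eq:digits} for the subgroup generated by $y_1,\dots,y_{n-1}$. Pass to a subsequence on which $c(2y_n)$ is constant and, for each $l$, all $\chi_l(y_n)$ lie in the same one of the two arcs that form $\{\theta\colon2\theta\in I_l\}$. Then $y_m+y_n\in O$, and so $c(y_m+y_n)=c(2y_n)$ whenever $m<n$. This gives an infinite monochromatic sumset and proves the claim.

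Property \eqref{eq:digits} passes to larger finite subgroups, so we may assume that $O$ meets every coset of $H$. Let $y\notin H$, and suppose that $c$ takes the constant value $j$ on $O\cap(y+H)$. Every element of $2y+H$ is twice an element of $y+H$. By \eqref{eq:digits}, $c$ takes the constant value $j+1$ on $O\cap(2y+H)$, and also $2y\notin H$. Since $\Theta$ is thick, it contains a coset $y+H\neq H$, from which we can start this argument. After an odd number of steps we return to the same coset with the opposite color, which is absurd.

\smallskip
$(2)$: Let $G'$ be as in Lemma \ref{lem:boolean}. It is enough to find a separating two-coloring of $G'$. The groups $G$ and $G'$ have isomorphic subgroups of elements of odd order. If these are finite, then $G'$ embeds in $P\oplus D$ with $D$ finite. There $w(y)\to\infty$ along every nonprincipal ultrafilter, so $w(x+y)=w(2y)+1$ for almost all $(x,y)$. Thus the parity of $w$ is separating.

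Now suppose that $G_\cP$ is finite and $G$ does not contain $\Z(2^\infty)$. The group $2G$ has finitely many elements of order $2$ and does not contain $\Z(2^\infty)$, so its $2$-primary part is finite. As $2G\cong G'/G'[2]$, the same is true of $G'$. Hence $G'$ is the union of a chain of finite subgroups $C_0\subset C_1\subset\cdots$ in which each $C_n/C_{n-1}$ has odd prime order outside $\cP$. Doubling permutes the nonzero elements of $C_n/C_{n-1}$ in cycles of even length. Color each cycle alternately, give $y\in C_n\setminus C_{n-1}$ the color of $y+C_{n-1}$, and color $C_0$ arbitrarily. Along a nonprincipal ultrafilter we then have $c(x+y)=c(y)\neq c(2y)$ for almost all $(x,y)$.
\end{proof}

The countable groups not covered by our results are the torsion groups with $G[2]\cap2G$ and $G_\cP$ finite that contain $\Z(2^\infty)$ and infinitely many elements of odd order. The basic instance is the following.

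\begin{question}\label{q:prufer}
Is $h\big(\Z(2^\infty)\oplus\Z(3^\infty)\big)$ equal to $2$ or to $3$?
\end{question}

\section{Digression on uncountable vector spaces}\label{sec:uncountable}

The induction on dimension from \cite{HLS} doubles the number of colors at each successor cardinal. Starting it from Theorem \ref{thm:main} gives the following bound.

\begin{corollary}\label{cor:aleph}
If $G$ is a rational vector space of dimension at most $\aleph_n$, then $h(G)\le3\cdot2^n$. In particular, the continuum hypothesis implies $3\le h(\R)\le6$.
\end{corollary}

\begin{proof}
The case $n=0$ is Theorem \ref{thm:main}. Assume the result for $n$, and let $G$ have a basis indexed by $\omega_{n+1}$. For $\xi<\omega_{n+1}$, let $c_\xi$ be a coloring with $3\cdot2^n$ colors and no infinite monochromatic sumset on the span of the basis vectors of index at most $\xi$. For $y\neq0$ let $\xi=\xi(y)$ be the largest index with $y_\xi\neq0$, and give $y$ the color
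\[
\big(c_\xi(y),\ \lfloor\log_2|y_\xi|\rfloor\bmod2\big).
\]
Color $0$ arbitrarily, and let $B\subset G\setminus\{0\}$ be infinite. If $\xi(x)<\xi(y)$ for some $x,y\in B$, then the colors of $x+y$ and $2y$ have different second entries. Otherwise $\xi$ is constant on $B$, and $y_\xi$ has constant sign on an infinite subset $B'$. The first entry of the color on $B'+B'$ is then given by $c_\xi$, so it is not constant. The lower bound for $\R$ follows from Theorem \ref{thm:owings}.
\end{proof}

The inequality $h(\R)\geq3$ was first proved by Zhang \cite{Zhang}, who also showed, improving on \cite{KLRSSV}, that $h(\R)=\infty$ is consistent with ZFC. Corollary \ref{cor:aleph} shows that no such positive theorem for six colors can be proved in ZFC, if ZFC is consistent. Three, four and five colors remain undecided.

\begin{question}
Does the continuum hypothesis imply $h(\R)=3$?
\end{question}

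\end{document}
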